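\documentclass{article}
\usepackage[letterpaper, hmargin=1in, vmargin={1in, 1.4in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\can}{\operatorname{can}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title{Faster Quantum Algorithms for the Chromatic Number\\ with and without QRAM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known quantum algorithms that compute the chromatic number of an $n$-vertex graph exponentially faster than $2^n$ read a large table from quantum random access memory (QRAM).
Their running times are $O(1.9140^n)$, due to Shimizu and Mori, and $O(1.7956^n)$, due to Gaspers and Li.
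We reduce the running time in this model to $O(1.6899^n)$.
We also beat both earlier bounds \emph{without} QRAM: for every $\epsilon>0$, time $O(1.7655^n)$ and space $O(2^{\epsilon n})$ suffice.
Our algorithms group the small color classes into blocks.
By counting optimal partitions of smaller vertex sets, they find a short list that contains the blocks of an optimal coloring.
The large color classes are handled by the recent subexponential-time algorithms for satisfiability.
\end{abstract}

\section{Introduction}
Inclusion--exclusion computes the chromatic number of an $n$-vertex graph in time $\poly(n)2^n$~\cite{bhk}.
It evaluates an alternating sum, so Grover's search does not directly accelerate it.
The known quantum speedups follow Ambainis et al.~\cite{abi} instead.
They tabulate the answers for small vertex sets and search recursively for a way to split the graph into tabulated parts.
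In this way Shimizu and Mori obtained running time $O(1.9140^n)$~\cite{sm}, and Gaspers and Li improved it to $O(1.7956^n)$~\cite{gl}.
The table is exponentially large and is read in superposition, which requires quantum random access memory (QRAM).

Our first result is a faster algorithm in the same model.
\begin{theorem}\label{thm:qram}
The chromatic number can be computed with bounded error in time $O(1.6899^n)$ by an exponential-space quantum algorithm using QRAM.
\end{theorem}
The base is also smaller than $1.70961$, the best base we know of for quantum algorithms for the general set cover problem~\cite{miyamoto}.

Without the table, the recursive search takes time about $2^n$ even when every split is balanced.
Our second result shows that QRAM is nevertheless not needed to reach the earlier bounds.
\begin{theorem}\label{thm:noqram}
For every $\epsilon>0$, the chromatic number can be computed with bounded error in time $O(1.7655^n)$ and space $O(2^{\epsilon n})$ by a quantum algorithm not using QRAM.
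\end{theorem}
To our knowledge, no unconditional algorithm without QRAM was known to have a base smaller than two.
Table~\ref{tbl:compare} compares the results.

\begin{table}[t]
\centering
\caption{Algorithms for the chromatic number.}\label{tbl:compare}
\begin{tabular}{|l|c|c|c|}
\hline
& Model & Time & Space\\
\hline
Bj\"orklund, Husfeldt and Koivisto~\cite{bhk} & classical & $\poly(n)2^n$ & exponential\\
Shimizu and Mori~\cite{sm} & quantum, QRAM & $O(1.9140^n)$ & exponential\\
Gaspers and Li~\cite{gl} & quantum, QRAM & $O(1.7956^n)$ & exponential\\
\hline
Theorem~\ref{thm:qram} & quantum, QRAM & $O(1.6899^n)$ & exponential\\
Theorem~\ref{thm:noqram} & quantum, no QRAM & $O(1.7655^n)$ & $O(2^{\epsilon n})$\\
\hline
\end{tabular}
\end{table}

\subsection{Related work}
Classically, a base below two for the chromatic number is known under the asymptotic rank conjecture~\cite{bchkp}.
For each fixed number $q$ of colors, Pratt~\cite{pratt} and Zamir~\cite{zamir} obtained such a base unconditionally.
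Soon afterwards the exponential time hypothesis was refuted~\cite{openai,claude}; see Gaspers~\cite{gaspers} for a short proof.
Hence $q$-coloring takes subexponential time for fixed $q$.
For the chromatic number, Gaspers derives a running time that is subexponential in the number of edges~\cite{gaspers}.
This gives no improvement on dense graphs.

Ambainis et al.\ combined dynamic programming with divide-and-conquer in the style of Gurevich and Shelah~\cite{gs}, and solved set cover in quantum time $O^*(1.728^n)$~\cite{abi}.
Miyamoto lowered the base to $1.70961$~\cite{miyamoto}.
Both algorithms use QRAM.
A polynomial-space quantum algorithm for set cover with a base below two is given in~\cite{polyspace}.
For coloring without QRAM, Shimizu and Mori obtained bases below two for $q\le 20$~\cite{sm}, and Senge improved several of them~\cite{senge}.

Our lists come from a container argument, a method that goes back to Kleitman and Winston~\cite{kw}.
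Koana, Kumabe and Nederlof recently used containers to obtain subexponential-time algorithms for Hamiltonicity and for set cover with sets of bounded size~\cite{kkn}.
Related sparsifications, including ones based on heavy elements, appear in~\cite{alsx,cmz,gaspers}.
Lemma~\ref{lem:finger} below is a statement of this type.
Color classes need not have bounded size, and our lists remain exponentially long.
What is new here is the way in which the container is chosen, computed and searched by a quantum algorithm.

\subsection{Overview of quantum algorithms}
\subsubsection{Short lists of candidate blocks}
Only a constant number of color classes are large, so their union can be tested at negligible cost.
We group the other classes into blocks of a common size $s\approx n/k$, where $k$ is a large constant.
After ties are broken consistently, every vertex set of suitable size has exactly one optimal partition into blocks, which we call canonical.
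Thus there are at most $2^{h(\xi)n}$ canonical partitions of sets of size at most $\xi n$, where $h$ is the binary entropy function.
Moreover, any collection of blocks of the optimal solution is canonical.

For a collection $\sigma$ of blocks, let $d(\sigma)$ be the number of these canonical partitions that contain $\sigma$.
If we add blocks of the optimal solution to $\sigma$ one by one, $d(\sigma)$ cannot keep dropping quickly.
Hence we reach a collection $\sigma$, called the fingerprint, such that no further block of the solution reduces $d(\sigma)$ by more than a factor $2^{\gamma s}$, where $\gamma\le4$.
Only $O(k2^{\gamma s})$ blocks have this property, out of roughly $(ek)^s$ blocks in total.

The fingerprint can be sampled with probability proportional to $d(\sigma)$.
Its list can be computed by solving about $\sqrt{d(\sigma)}$ subproblems on at most $\xi n$ vertices.
Under amplitude amplification the two dependences on $d(\sigma)$ cancel.
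This lets us afford fingerprints that cover more than a third of the graph.

\subsubsection{Quantum algorithms with and without QRAM}
Given the list, we guess a split of the remaining vertices into two halves and search each half by quantum backtracking.
A long fingerprint is expensive to guess, so we require it to give a shorter list.
The algorithms are therefore specified by the number $\xi$ and by a function $\gamma$ of the length of the fingerprint.
With QRAM, a table accelerates both the subproblems and the final search, and we take $\xi=0.462$.
Without QRAM, the subproblems are solved recursively, and we take $\xi=0.405$.
The lists are so short that ordinary circuits can read them.

\subsection{Organization}
Section~\ref{sec:pre} collects notation and known results.
Section~\ref{sec:block} develops the search procedure common to both algorithms.
Theorems~\ref{thm:qram} and~\ref{thm:noqram} are proved in Sections~\ref{sec:qram} and~\ref{sec:noqram}, respectively.
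Appendix~\ref{apx:calc} contains the numerical calculations, Appendix~\ref{apx:eth} recalls a proof of the classical result that we use, and Appendix~\ref{apx:further} states what remains open.

\section{Preliminaries}\label{sec:pre}
\subsection{Definitions and notations}
The input is a graph $G=(V,E)$ with $V=\{1,\dots,n\}$.
We write $G[S]$ for the subgraph induced by $S$ and $\chi$ for the chromatic number, which is zero for the graph with no vertices.
The notation $O^*$ hides polynomial factors, and $\log$ has base two.
Let $h(x):=-x\log x-(1-x)\log(1-x)$.
We use the bound $\sum_{i\le xN}\binom Ni\le 2^{h(x)N}$ for $x\le1/2$.
The binomial theorem gives
\begin{equation}\label{eq:binom}
\binom{y+z}{y}\le 2^{uy+vz}\qquad\text{whenever } 2^{-u}+2^{-v}\le1.
\end{equation}

\subsection{Known classical algorithm for a fixed number of colors}
\begin{theorem}[\cite{openai,claude}, see {\cite[Corollary 2]{gaspers}}]\label{thm:eth}
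For every fixed $q$ and $\epsilon>0$, satisfiability of CNF formulas with $n$ variables and at most $q$ literals per clause can be decided deterministically in time $O(2^{\epsilon n})$.
Consequently, the same holds for $q$-colorability of $n$-vertex graphs.
\end{theorem}
The second statement follows from the usual encoding with $qn$ variables.
Since the theorem is recent, we include a proof in Appendix~\ref{apx:eth}.

\subsection{Amplitude amplification and quantum backtracking}
\begin{theorem}[Brassard et al.~\cite{bhmt}]\label{thm:aa}
Suppose that a quantum circuit accepts with probability either zero or at least $p$, where $p>0$ is known.
The two cases can be distinguished with bounded error by $O(1/\sqrt p)$ applications of the circuit and its inverse.
\end{theorem}
\begin{theorem}[Montanaro~\cite{montanaro}]\label{thm:bt}
Let $\mathcal T$ be a prefix-closed set of binary strings of length at most $D$, some of which are marked.
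Given a number $T\ge|\mathcal T|$, one can decide with bounded error whether $\mathcal T$ contains a marked string by $O(\sqrt{TD})$ tests for membership and marking.
The algorithm uses $\poly(D)$ further gates per test and $\poly(D)$ further qubits.
\end{theorem}
We use the following standard conventions.
Measurements inside subroutines are deferred.
A subroutine with a promise stops within its stated time on every input, and its output is arbitrary if the promise fails.
A bounded-error subroutine that computes a function is repeated until its error is at most $2^{-n^2}$, and is uncomputed after use.
It can then serve as an oracle for $2^{O(n)}$ calls.
Uniform sampling need only be accurate within a constant factor.

\subsection{QRAM}
In Theorem~\ref{thm:qram}, a table is written by a classical computation and is later read in superposition, at polynomial cost per access.
This is the model of~\cite{sm}.
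In Theorem~\ref{thm:noqram}, the algorithm is an ordinary quantum circuit.
Its time is the number of gates, and its space is the total number of bits and qubits.
A classical subroutine with running time $T$ is implemented there by a reversible circuit of size $\poly(T)$.

\section{Quantum search for partitions into blocks}\label{sec:block}
Fix a large integer $k$, and put
\begin{equation*}
s:=\left\lceil \frac n{k-1}+\frac n{k^2}\right\rceil,\qquad \Omega:=\{1,\dots,ks\},\qquad K:=k^s.
\end{equation*}
We always assume that $n$ is large in terms of $k$.
Then $ks=(1+O(1/k))n$ and $K=2^{O(n(\log k)/k)}$.
We write $\Oh(T)$ for $K^{O(1)}T$, where the constant in the exponent does not depend on $k$.
This notation absorbs polynomials in $n$, constants depending on $k$, and factors $2^{O(s)}$.

\subsection{The block partition problem}
A \emph{block} is an $s$-element subset of $\Omega$.
There are $\binom{ks}s\le(ek)^s=\Oh(1)$ blocks.
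A \emph{packing} is a set $\rho$ of pairwise disjoint blocks, and $\bigcup\rho$ denotes their union.
Each block $A$ has a weight $w(A)$, and $w(\rho):=\sum_{A\in\rho}w(A)$.

An instance of the \emph{block partition problem} of order $m\le k$ consists of a set $U\subseteq\Omega$ of size $ms$, an integer $r\in\{0,\dots,m\}$, and a function $g$ on subsets of $U$ of size $(m-r)s$.
A \emph{solution} is a packing $\rho$ of $r$ blocks inside $U$.
The task is to minimize its value
\begin{equation*}
w(\rho)+g\left(U\setminus\textstyle\bigcup\rho\right).
\end{equation*}
We require that $w$ and $g$ take non-negative integer values with $\poly(n)$ bits and can be evaluated in time $\Oh(1)$.

\begin{lemma}\label{lem:reduce}
The chromatic number of $G$ is the least of the optimal values of $k+1$ instances of order $k$.
\end{lemma}
\begin{proof}
Let $U=\Omega$, and regard the elements of $\Omega\setminus V$ as dummies.
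Put $w(A):=\chi(G[A\cap V])$.
Put $g(W):=\chi(G[W\cap V])$ if this number is at most $k^2$, and $g(W):=n$ otherwise.
Both functions can be evaluated in time $2^{O(s)}$: the first by~\cite{bhk}, and the second by Theorem~\ref{thm:eth} with $\epsilon=1/k$.
Consider the instances with $r=0,\dots,k$.
Using disjoint sets of colors for different parts shows that every solution has value at least $\chi(G)$.

Conversely, fix an optimal coloring.
Let $W$ be the union of its classes of size greater than $n/k^2$.
There are fewer than $k^2$ such classes.
Put the other classes into groups one at a time, closing a group as soon as it has at least $n/(k-1)$ vertices.
Every group has at most $s$ vertices.
If there are $r$ non-empty groups, then
\begin{equation*}
0\le|W|\le n-\frac{(r-1)n}{k-1}=\frac{(k-r)n}{k-1}.
\end{equation*}
Hence $r\le k$ and $|W|\le(k-r)s$.
Padding the groups and $W$ with dummies gives a solution of value at most $\chi(G)$.
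\end{proof}

To break ties, let $M:=(ks+1)^{ks}$.
Replace $g$ by $Mg$, and $w(A)$ by
\begin{equation*}
Mw(A)+(\min A)\sum_{e\in A}(ks+1)^{e-1}.
\end{equation*}
In base $ks+1$, the $e$-th digit of $w(\rho)\bmod M$ is now the least element of the block containing $e$, or zero if there is no such block.
Thus a packing can be read off from its weight or its value.
In particular, there is a unique optimal solution, which we denote by $\rho^*$.
It is also optimal for the original weights.

For a set $X$ whose size is a multiple of $s$, let $\can(X)$ be the unique packing of least weight with union $X$.
Packings of this form are called \emph{canonical}.
Computing $\can(X)$ is an instance of order $|X|/s$ with $r=|X|/s$ and $g=0$.
\begin{fact}\label{fa:her}
The packing $\rho^*$ is canonical, and every subset of a canonical packing is canonical.
\end{fact}
\begin{proof}
A non-canonical subset could be replaced by a lighter packing with the same union.
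\end{proof}

\subsection{Searching and counting packings}
\begin{lemma}\label{lem:amp}
If an algorithm with running time $T$ outputs $\rho^*$ with probability at least a known number $p>0$, then $\rho^*$ can be found with bounded error in time $\Oh(T/\sqrt p)$.
\end{lemma}
\begin{proof}
For a threshold $\theta$, accept if the output is a solution of value at most $\theta$.
The acceptance probability is zero if $\theta$ is below the optimal value, and at least $p$ otherwise.
Apply Theorem~\ref{thm:aa} and binary search.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $\cD$ be a possibly empty family of packings that is closed under taking subsets.
Suppose that membership in $\cD$ can be tested in time $\tau$, and that a number $T\ge\max\{1,|\cD|\}$ is given.
Each of the following tasks can be performed with bounded error in time $\Oh(\sqrt T\,\tau)$.
\begin{enumerate}
\item[(a)] Minimize over $\cD$ a function with $\poly(n)$-bit values that can be evaluated in time $\Oh(\tau)$.
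\item[(b)] Given $R>0$, accept if $|\cD|>R$ and reject if $|\cD|\le R/64$.
\end{enumerate}
\end{lemma}
\begin{proof}
First test whether $\cD$ is empty, by testing the empty packing.
Encode a packing by the characteristic vectors of its blocks, in lexicographic order.
Let $\mathcal T$ consist of the codes of members of $\cD$, each followed by any string of length less than $ks$ with at most $s$ ones.
This set is prefix-closed and has size $\Oh(T)$.
By Theorem~\ref{thm:bt}, we can decide within the stated time whether some member of $\cD$ passes a given test of cost $\Oh(\tau)$.
Binary search gives (a).

For (b), we use approximate counting by hashing~\cite{stockmeyer}; see also~\cite{ak}.
If $R\le16$, accept exactly when $\cD$ is non-empty.
Otherwise choose an integer $\ell$ with $4/R\le2^{-\ell}\le16/R$.
Hash the codes to $\ell$ bits by a uniform pairwise independent hash function, and accept if some member of $\cD$ is mapped to zero.
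The expected number of such members is at least $4$ if $|\cD|>R$, and at most $1/4$ if $|\cD|\le R/64$.
By the inequalities of Chebyshev and Markov, the hash function gives the wrong answer with probability at most $1/4$.
\end{proof}

\subsection{Fingerprints and lists}\label{subsec:finger}
A \emph{profile} consists of a number $\xi\in(0,1/2)$ and a non-increasing function $\gamma\colon[0,\xi]\to[1,4]$ such that
\begin{equation}\label{eq:profile}
H(\xi)>h(\xi),\qquad\text{where}\quad H(x):=\int_0^x\gamma(z)\,dz.
\end{equation}
Fix a profile that does not depend on $k$.
For an instance of order $m$, put
\begin{equation*}
t:=\lfloor\xi m\rfloor,\qquad d_j:=2^{(h(\xi)-H(j/m))ms}\quad(0\le j\le t).
\end{equation*}
By~\eqref{eq:profile} and continuity, there is a constant $m_0$, depending only on the profile, such that $d_t<1$ whenever $m\ge m_0$.
We assume $m\ge m_0$ for the rest of this section.
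Since $\gamma$ is non-increasing,
\begin{equation}\label{eq:ratio}
d_j/d_{j+1}\le2^{\gamma(j/m)s}=\Oh(1).
\end{equation}

Let $\cC$ be the family of canonical packings inside $U$ with at most $t$ blocks.
Its members are determined by their unions, so $|\cC|\le d_0$.
Let $d(\sigma)$ be the number of members of $\cC$ that contain $\sigma$.

\begin{lemma}\label{lem:finger}
If $r\ge t$, there are $j<t$ and a packing $\sigma^*\subseteq\rho^*$ with $j$ blocks such that
\begin{equation*}
d_{j+1}<d(\sigma^*\cup\{A\})\le d(\sigma^*)\le d_j\qquad\text{for every }A\in\rho^*\setminus\sigma^*.
\end{equation*}
\end{lemma}
\begin{proof}
Consider the subsets $\sigma$ of $\rho^*$ with $|\sigma|\le t$ and $d(\sigma)\le d_{|\sigma|}$.
The empty packing is one of them.
None of them has $t$ blocks, since by Fact~\ref{fa:her} such a subset satisfies $d(\sigma)=1>d_t$.
Take $\sigma^*$ to be a maximal one.
\end{proof}

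We call $\sigma^*$ the \emph{fingerprint}.
The \emph{completion problem at level $j$} is to find $\rho^*$ when we are given a packing $\sigma\subseteq\rho^*$ with $j$ blocks and a list $\cL$ of blocks satisfying
\begin{equation}\label{eq:list}
\rho^*\setminus\sigma\subseteq\cL,\qquad|\cL|\le64k\,2^{\gamma(j/m)s}.
\end{equation}
Algorithm~\ref{alg:main} reduces the block partition problem to the completion problem.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Function{Solve}{$U,r,g$}
\If{$r<t$}
\State \Return the result of amplifying ``output $\can(X)$ for a random $X\subseteq U$ of size $rs$''
\EndIf
\For{$j\in\{0,\dots,t-1\}$ with $d_j\ge1$}
\State Amplify \textsc{Trial}$(j)$
\EndFor
\State \Return the best solution found
\EndFunction
\item[]
\Function{Trial}{$j$}
\State Choose $X$ uniformly among the subsets of $U$ with size in $\{0,s,\dots,ts\}$
\State $\sigma\gets$ a uniformly random subset of $\can(X)$
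\If{$|\sigma|\ne j$} \Return failure
\EndIf
\State $\cL\gets\varnothing$
\For{each block $A\subseteq U\setminus\bigcup\sigma$}
\If{Lemma~\ref{lem:tree}(b) accepts $\cD_A$ with $T=d_j$ and $R=d_{j+1}$} add $A$ to $\cL$
\EndIf
\EndFor
\State \Return the output of the completion algorithm on $(\sigma,\cL)$
\EndFunction
\end{algorithmic}
\caption{Algorithm for the block partition problem. Lemma~\ref{lem:amp} is used for amplification, and $\cD_A$ is defined in~\eqref{eq:link}.}
\label{alg:main}
\end{algorithm}

\begin{proposition}\label{prop:main}
Suppose that $\can(X)$ can be computed in time $\tau$ whenever $|X|\in\{0,s,\dots,ts\}$, and that the completion problem at level $j$ can be solved in time $E_j$, both with bounded error.
Then Algorithm~\ref{alg:main} finds $\rho^*$ with bounded error in time
\begin{equation*}
\Oh\left(2^{h(\xi)ms/2}\,\tau+\max_{0\le j<t}2^{H(j/m)ms/2}\,E_j\right).
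\end{equation*}
\end{proposition}
\begin{proof}
If $r<t$, a random set of size $rs$ equals $\bigcup\rho^*$ with probability at least $1/d_0$.
Lemma~\ref{lem:amp} then gives running time $\Oh(\sqrt{d_0}\,\tau)$.

Suppose that $r\ge t$, and take $j$ and $\sigma^*$ from Lemma~\ref{lem:finger}.
Note that $d_j\ge d(\sigma^*)\ge1$.
In \textsc{Trial}$(j)$, the packing $\can(X)$ is uniform in $\cC$.
Hence
\begin{equation*}
\Pr[\sigma=\sigma^*]\ge2^{-k}\,d(\sigma^*)/d_0\ge2^{-k}\,d_{j+1}/d_0.
\end{equation*}
Assume that $\sigma=\sigma^*$.
For a block $A\subseteq U\setminus\bigcup\sigma$, define
\begin{equation}\label{eq:link}
\cD_A:=\bigl\{\rho\setminus(\sigma\cup\{A\})\ \big|\ \sigma\cup\{A\}\subseteq\rho\in\cC\bigr\}.
\end{equation}
By Fact~\ref{fa:her}, this family is closed under taking subsets.
Its size is $d(\sigma\cup\{A\})\le d_j$, and membership can be tested by one computation of $\can$.
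So Lemma~\ref{lem:tree}(b) applies, and $\cL$ is computed in time $\Oh(\sqrt{d_j}\,\tau)$.
After error reduction, all the tests are correct with high probability.
Then $\cL$ contains $\rho^*\setminus\sigma$, and every $A\in\cL$ satisfies $d(\sigma\cup\{A\})>d_{j+1}/64$.
Since every member of $\cC$ has at most $k$ blocks,
\begin{equation*}
\sum_{A\notin\sigma}d(\sigma\cup\{A\})\le k\,d(\sigma)\le kd_j.
\end{equation*}
Thus $|\cL|\le64k\,d_j/d_{j+1}$, and~\eqref{eq:list} follows from~\eqref{eq:ratio}.

It follows that \textsc{Trial}$(j)$ outputs $\rho^*$ with probability at least $d_{j+1}/d_0$ times a positive constant depending on $k$.
We use this lower bound in Lemma~\ref{lem:amp} for every $j$ that the algorithm tries.
By~\eqref{eq:ratio}, the running time for one $j$ is
\begin{equation*}
\Oh\left(\sqrt{d_0/d_{j+1}}\,\bigl(\sqrt{d_j}\,\tau+E_j\bigr)\right)
=\Oh\left(\sqrt{d_0}\,\tau+\sqrt{d_0/d_j}\,E_j\right).
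\end{equation*}
Wrong values of $j$ do no harm, because we check every output and keep the best solution.
\end{proof}

\subsection{Completing a fingerprint}
The next lemma gives two algorithms for the completion problem.
The parameter $b$ describes the available table; for $b=0$ the assumptions on it are trivially true.

\begin{lemma}\label{lem:complete}
Let $b\ge0$ be an integer.
Suppose that $r\le m-b$, and that $\can(Y)$ is available in time $\Oh(1)$ whenever $|Y|\in\{0,s,\dots,bs\}$.
Write $m':=m-j$ and $\gamma:=\gamma(j/m)$.
The completion problem at level $j$ can be solved with bounded error within each of the following times.
\begin{enumerate}
\item[(a)] $\Oh\bigl(2^{\gamma(m'-b)s/2}\bigr)$.
\item[(b)] $\Oh\bigl(2^{((\gamma+v)m'/2-(\gamma-u)b)s/2}\bigr)$, provided that $m'\ge2b$, $u\le\gamma$, $v\le4$ and $2^{-u}+2^{-v}\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U':=U\setminus\bigcup\sigma$.
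We have to find $r':=r-j\le m'-b$ blocks in $U'$.
Since $|\cL|=\Oh(1)$, a circuit of size $\Oh(1)$ can sample from $\cL$ or test membership in it.
Also, $|\cL|^i\le(64k)^k2^{\gamma is}$ for $i\le k$.

For (a), choose $r'$ blocks from $\cL$ independently and uniformly, and apply Lemma~\ref{lem:amp}.

For (b), put
\begin{equation*}
\ell:=\lfloor m'/2\rfloor,\qquad p:=\min\{r',\ell\},\qquad p_1:=\max\{0,p-b\},\qquad p_2:=r'-p.
\end{equation*}
For a set $X\subseteq U'$ of size $ps$, let $\cD_1(X)$ be the family of packings inside $X$ that consist of at most $p_1$ blocks from $\cL$.
Let $\cD_2(X)$ be the family of packings inside $U'\setminus X$ that consist of at most $p_2$ blocks from $\cL$.
By \emph{evaluating} $X$ we mean computing
\begin{align*}
&\min\Bigl\{w(\rho)+w\bigl(\can(X\setminus\textstyle\bigcup\rho)\bigr)\ \Big|\ \rho\in\cD_1(X),\ |\rho|=p_1\Bigr\},\\
&\min\Bigl\{w(\rho)+g\bigl((U'\setminus X)\setminus\textstyle\bigcup\rho\bigr)\ \Big|\ \rho\in\cD_2(X),\ |\rho|=p_2\Bigr\},
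\end{align*}
and returning $\sigma$ together with the two packings encoded by these minima.

Let $X^*$ be the union of any $p$ blocks of $\rho^*\setminus\sigma$.
These blocks give a candidate for the first minimum, and the other $p_2$ blocks give a candidate for the second.
Both candidates attain the minimum, since otherwise we could improve $\rho^*$.
Thus evaluating $X^*$ returns $\rho^*$.

The families $\cD_1(X^*)$ and $\cD_2(X^*)$ may be large, but in that case $X^*$ is easy to sample.
Choose $a\in\{1,2\}$ and $i\le p_a$ so that the number $T$ of members of $\cD_a(X^*)$ with exactly $i$ blocks is as large as possible.
If $p_2=0$, we may and do take $a=1$.
Both families have at most $(k+1)T$ members.
The algorithm tries all values of $a$ and $i$, and all powers of two as estimates for $T$.
For the correct guess, Lemma~\ref{lem:tree}(a) evaluates $X^*$ in time $\Oh(\sqrt T)$.

To sample $X$, choose $i$ blocks from $\cL$ independently and uniformly, and fail unless they are disjoint subsets of $U'$.
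Then choose $X$ uniformly among the subsets of $U'$ of size $ps$ that contain these blocks if $a=1$, and among those that avoid them if $a=2$.
Each of the $T$ packings can lead to $X^*$, so $\Pr[X=X^*]\ge T/S_a$, where
\begin{equation*}
S_1:=|\cL|^i\binom{(m'-i)s}{(p-i)s},\qquad S_2:=|\cL|^i\binom{(m'-i)s}{ps}.
\end{equation*}
In particular, only estimates up to $2S_a$ need to be tried.
We sample $X$, evaluate it using the guessed size bound, and apply Lemma~\ref{lem:amp}.
Each guess costs $\Oh(\sqrt{S_a/T}\sqrt T)=\Oh(\sqrt{S_a})$.

It remains to bound $S_a$.
If $a=1$, then $i\le\ell-b$.
Moreover, $p-i\le\ell-i\le(m'-i)/2$, so replacing $p$ by $\ell$ does not decrease $S_1$.
If $a=2$, then $p_2>0$, so $p=\ell$ and $i\le m'-\ell-b$.
Put $\ell_1:=\ell$ and $\ell_2:=m'-\ell$.
In both cases $i\le\ell_a-b$, and~\eqref{eq:binom} gives
\begin{equation*}
S_a\le(64k)^k\,2^{(\gamma i+u(\ell_a-i)+v(m'-\ell_a))s}
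\le(64k)^k\,2^{(\gamma(\ell_a-b)+ub+v(m'-\ell_a))s},
\end{equation*}
where the second inequality uses $u\le\gamma$.
Since $|\ell_a-m'/2|\le1/2$ and $\gamma,v\le4$, this proves (b).
\end{proof}

\section{Quantum algorithm using QRAM}\label{sec:qram}
We choose
\begin{equation}\label{eq:param}
\alpha:=0.218,\qquad\xi:=0.462,\qquad\gamma(x):=3.083-4.312\min\{x,\,0.34\}.
\end{equation}
Then $H(\xi)>0.9962$ and $h(\xi)<0.9959$, so this is a profile.
The numerical bounds in this section are collected in Appendix~\ref{apx:calc}.

\begin{proof}[Proof of Theorem~\ref{thm:qram}]
Let $k$ be a large multiple of $500$, so that $b:=\alpha k$ and $t=\xi k$ are integers.
Consider one of the instances in Lemma~\ref{lem:reduce}, and write $N:=ks$.
We show that it can be solved in time $\Oh(2^{1.5137N/2})$.

\paragraph{Precomputation.}
If $r>k-b$, we first change the instance, before ties are broken.
For every set $Y$ of size $bs$, let $g'(Y)$ be the minimum of $w(\rho)+g(Y\setminus\bigcup\rho)$ over the packings $\rho$ of $r-(k-b)$ blocks inside $Y$.
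Replacing $(r,g)$ by $(k-b,g')$ preserves the optimal value.
So we may assume $r\le k-b$.
We then break ties and compute $\can(Y)$ for all $Y$ with $|Y|\in\{0,s,\dots,bs\}$.
Both tables are filled by classical dynamic programming, removing one block at a time, and are stored in QRAM.
This takes time $\Oh(2^{h(\alpha)N})$, and $2h(\alpha)<1.5131$.

\paragraph{Computing canonical packings.}
Let $|X|=\ell s$ with $b<\ell\le t$.
Let $\cD$ consist of the packings inside $X$ with at most $\ell-b$ blocks in which every subset of at most $b$ blocks is canonical.
This family is closed under taking subsets, and the table decides membership in time $\Oh(1)$.

There are at most $2^{ts}$ canonical packings inside $X$.
This bounds the number of members of $\cD$ with at most $b$ blocks.
Now let $b<i\le\ell-b$, and suppose that $\cD$ has $F_i>0$ members with $i$ blocks.
Choose one of them uniformly and order its blocks at random.
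Any $b$ coordinates of the resulting tuple form a canonical packing, so their joint entropy is at most $\log(b!\,2^{ts})$.
Shearer's inequality~\cite{cgfs} bounds the entropy of the whole tuple by $i/b$ times this number.
Hence $F_i\le(b!\,2^{ts})^{i/b}$.
Since $t-b\ge b$, we obtain $|\cD|=\Oh(2^{ts(t-b)/b})$.

By Fact~\ref{fa:her}, any $\ell-b$ blocks of $\can(X)$ form a member of $\cD$.
We therefore find $\can(X)$ by minimizing $w(\rho)+w(\can(X\setminus\bigcup\rho))$ over the members $\rho$ of $\cD$ with $\ell-b$ blocks.
The second term is in the table.
By Lemma~\ref{lem:tree}(a), this takes time $\tau=\Oh(2^{\xi(\xi-\alpha)N/(2\alpha)})$.
The first term in Proposition~\ref{prop:main} is within the claimed bound, because
\begin{equation*}
h(\xi)+\xi(\xi-\alpha)/\alpha<1.5130.
\end{equation*}

\paragraph{Completion.}
Let $x:=j/k$.
If $x\le0.34$, then $k-j\ge2b$, and we use Lemma~\ref{lem:complete}(b) with $u=1.46$ and $v=0.652$.
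These values satisfy $u\le\gamma(x)$ and $2^{-u}+2^{-v}<1$.
We have
\begin{equation}\label{eq:early}
H(x)+\frac{(1-x)(\gamma(x)+v)}2-(\gamma(x)-u)\alpha=1.513686-0.000484x.
\end{equation}
If $x>0.34$, we use Lemma~\ref{lem:complete}(a), and we have
\begin{equation}\label{eq:late}
H(x)+\gamma(x)(1-x-\alpha)=1.51366504.
\end{equation}
In both cases $2^{H(x)N/2}E_j=\Oh(2^{1.5137N/2})$.

By Proposition~\ref{prop:main} and Lemma~\ref{lem:reduce}, the chromatic number is computed in time
\begin{equation*}
\Oh(2^{0.75685N})=2^{(0.75685+O((\log k)/k))n}.
\end{equation*}
Since $2^{0.75685}<1.68981$, a sufficiently large $k$ gives the theorem.
\end{proof}

\section{Quantum algorithm not using QRAM}\label{sec:noqram}
Without a table, we use Lemma~\ref{lem:complete}(b) with $b=0$.
We choose the profile so that all levels have the same cost.
Let $C:=1.64$, and let $y_0>0$ satisfy $\log(2\cosh y_0)=C$.
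Put $\xi:=0.405$.
For $x\in[0,\xi]$, define $y(x)$ and $\gamma(x)$ by
\begin{equation}\label{eq:ode}
\int_{y(x)}^{y_0}\frac{\tanh z}z\,dz=-\ln(1-x),\qquad\gamma(x):=\log\bigl(1+e^{2y(x)}\bigr).
\end{equation}

\begin{lemma}\label{lem:curve}
This defines a profile with $y(x)>0$, and
\begin{equation}\label{eq:balance}
H(x)+(1-x)\log(2\cosh y(x))=C\qquad(0\le x\le\xi).
\end{equation}
Moreover, $h(\xi)+C\xi<C$.
\end{lemma}
\begin{proof}
We have $1<y_0<1.013$.
The integrand in~\eqref{eq:ode} is positive and decreasing, so its integral over $[0,y_0]$ exceeds $\tanh1>-\ln(1-\xi)$.
Thus $y(x)$ is well defined, positive and decreasing.
It follows that $\gamma$ is decreasing and takes values in $[1,4]$.
Differentiating~\eqref{eq:ode} gives $(1-x)y'\tanh y=-y$.
Hence
\begin{equation*}
\frac d{dx}\bigl((1-x)\log(2\cosh y)\bigr)=-\log(2\cosh y)-y\log e=-\gamma(x).
\end{equation*}
This proves~\eqref{eq:balance}, which holds at $x=0$.
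Appendix~\ref{apx:calc} shows that $H(\xi)>0.9747$ and $h(\xi)<0.9739$.
These bounds give~\eqref{eq:profile}, and also $h(\xi)+C\xi<1.6381$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noqram}]
Instances of order less than $m_0$ are solved by exhaustive search.
This takes time $\Oh(1)$, since $m_0$ does not depend on $k$.
For an instance of order $m\ge m_0$, we run Algorithm~\ref{alg:main} and compute $\can$ recursively.

For the completion problem at level $j$, let $x:=j/m$, and apply Lemma~\ref{lem:complete}(b) with
\begin{equation*}
b=0,\qquad u=\gamma(x),\qquad v=\log\bigl(1+e^{-2y(x)}\bigr).
\end{equation*}
Then $v\le1$, $2^{-u}+2^{-v}=1$ and $(u+v)/2=\log(2\cosh y(x))$.
By~\eqref{eq:balance},
\begin{equation*}
2^{H(x)ms/2}E_j=\Oh(2^{Cms/2}).
\end{equation*}

Let $Q(m)$ be the largest running time on instances of order at most $m$.
Proposition~\ref{prop:main} gives
\begin{equation*}
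Q(m)\le K^{O(1)}\left(2^{h(\xi)ms/2}\,Q(\lfloor\xi m\rfloor)+2^{Cms/2}\right).
\end{equation*}
The recursion has depth $O(\log k)$, and $h(\xi)+C\xi<C$ by Lemma~\ref{lem:curve}.
Induction on the depth therefore yields
\begin{equation*}
Q(k)\le K^{O(\log k)}\,2^{Cks/2}=2^{(0.82+O((\log^2k)/k))n}.
\end{equation*}

No step uses QRAM.
The functions $w$ and $g$, and all operations on a list, are implemented by circuits of size $K^{O(1)}$.
The iterations within one application of Theorem~\ref{thm:aa} or~\ref{thm:bt} reuse their workspace.
Fresh workspace is needed only for error reduction, binary search, and the loops over guesses and blocks.
Thus one level of the recursion needs $K^{O(1)}$ qubits of its own and $K^{O(1)}$ copies of the workspace of the next level.
The total space is $K^{O(\log k)}=2^{O(n(\log^2k)/k)}$.

Since $2^{0.82}<1.76541$, the theorem follows from Lemma~\ref{lem:reduce} when $k$ is large enough in terms of $\epsilon$.
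\end{proof}

\begin{thebibliography}{99}
\bibitem{alsx} Ajaykrishnan E~S, D.~Lokshtanov, S.~Saurabh and J.~Xue. After ETH: Directed Hamiltonicity in subexponential time. arXiv:2612.06420, 2026.
\bibitem{abi} A.~Ambainis, K.~Balodis, J.~Iraids, M.~Kokainis, K.~Pr\=usis and J.~Vihrovs. Quantum speedups for exponential-time dynamic programming algorithms. In \emph{Proc.\ SODA}, 2019.
\bibitem{ak} A.~Ambainis and M.~Kokainis. Quantum algorithm for tree size estimation, with applications to backtracking and 2-player games. In \emph{Proc.\ STOC}, 2017.
\bibitem{bchkp} A.~Bj\"orklund, R.~Curticapean, T.~Husfeldt, P.~Kaski and K.~Pratt. Fast deterministic chromatic number under the asymptotic rank conjecture. In \emph{Proc.\ SODA}, 2025.
\bibitem{bhk} A.~Bj\"orklund, T.~Husfeldt and M.~Koivisto. Set partitioning via inclusion-exclusion. \emph{SIAM J.\ Comput.}, 39(2):546--563, 2009.
\bibitem{bhmt} G.~Brassard, P.~H{\o}yer, M.~Mosca and A.~Tapp. Quantum amplitude amplification and estimation. \emph{Contemp.\ Math.}, 305:53--74, 2002.
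\bibitem{cmz} L.~Chen, Y.~Mao and G.~Zhang. Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587, 2026.
\bibitem{cgfs} F.~R.~K. Chung, R.~L. Graham, P.~Frankl and J.~B. Shearer. Some intersection theorems for ordered sets and graphs. \emph{J.\ Combin.\ Theory Ser.\ A}, 43(1):23--37, 1986.
\bibitem{claude} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026. \url{https://hexagonmath.org/pdf/2610.00577}.
\bibitem{gaspers} S.~Gaspers. A refutation of \#ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.
\bibitem{gl} S.~Gaspers and J.~Z. Li. Quantum algorithms for graph coloring and other partitioning, covering, and packing problems. arXiv:2311.08042, 2023.
\bibitem{gs} Y.~Gurevich and S.~Shelah. Expected computation time for Hamiltonian path problem. \emph{SIAM J.\ Comput.}, 16(3):486--502, 1987.
\bibitem{ipz} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J.\ Comput.\ System Sci.}, 63(4):512--530, 2001.
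\bibitem{kw} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41(2):167--172, 1982.
\bibitem{kkn} T.~Koana, S.~Kumabe and J.~Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.
\bibitem{miyamoto} M.~Miyamoto. Improved quantum algorithms for TSP and more. arXiv:2611.33730, 2026.
\bibitem{montanaro} A.~Montanaro. Quantum-walk speedup of backtracking algorithms. \emph{Theory Comput.}, 14(15):1--24, 2018.
\bibitem{openai} OpenAI. The exponential time hypothesis is false. Preprint, October 2026. \url{https://github.com/openai/math}.
\bibitem{pratt} K.~Pratt. Breaking the $2^n$ barrier for graph $k$-coloring. arXiv:2607.27159, 2026.
\bibitem{senge} S.~Senge. Polynomial-space quantum algorithms from classical branching: Colouring, domination and monotone local search. arXiv:2611.12714, 2026.
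\bibitem{sm} K.~Shimizu and R.~Mori. Exponential-time quantum algorithms for graph coloring problems. arXiv:1907.00529, 2019.
\bibitem{stockmeyer} L.~Stockmeyer. The complexity of approximate counting. In \emph{Proc.\ STOC}, 1983.
\bibitem{polyspace} Weighted Steiner Tree and Set Cover in polynomial space: Below base four classically and below base two quantumly. arXiv:2612.49395.
\bibitem{zamir} O.~Zamir. $k$-coloring is faster than computing the chromatic number. arXiv:2607.25973, 2026.
\end{thebibliography}

\appendix
\section{Calculations of the exponents}\label{apx:calc}
\paragraph{The algorithm using QRAM.}
For the profile~\eqref{eq:param},
\begin{equation*}
H(x)=\begin{cases}
3.083x-2.156x^2,&0\le x\le0.34,\\
0.7989864+1.61692\,(x-0.34),&0.34\le x\le0.462.
\end{cases}
\end{equation*}
Substitution gives $H(0.462)=0.99625064$ and the exact identities~\eqref{eq:early} and~\eqref{eq:late}.
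The other bounds follow from
\begin{gather*}
h(0.218)<0.75651,\qquad h(0.462)<0.99584,\qquad 0.462\cdot0.244/0.218<0.51711,\\
2^{-1.46}<0.36350,\qquad2^{-0.652}<0.63641.
\end{gather*}

\paragraph{The algorithm not using QRAM.}
Truncating Lambert's continued fraction for $\tanh z$ gives
\begin{equation*}
\frac{\tanh z}z\le\frac1{1+z^2/(3+z^2/5)}=\frac16+\frac56\cdot\frac1{1+0.4z^2}.
\end{equation*}
Therefore
\begin{equation*}
\int_{0.41}^{1.013}\frac{\tanh z}z\,dz
\le\left[\frac z6+\frac56\sqrt{2.5}\,\arctan\frac z{\sqrt{2.5}}\right]_{0.41}^{1.013}
<0.5171<-\ln0.595.
\end{equation*}
By~\eqref{eq:ode}, $y(0.405)<0.41$.
Since $\log(2\cosh0.41)<1.1181$, equation~\eqref{eq:balance} yields
\begin{equation*}
H(0.405)>1.64-0.595\cdot1.1181>0.9747.
\end{equation*}
On the other hand, $h(0.405)<0.97381$.

\section{The classical algorithm for a fixed number of colors}\label{apx:eth}
This appendix proves Theorem~\ref{thm:eth}.
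The argument is not new: it is that of~\cite{claude}, condensed from the presentation in~\cite[Section 3]{gaspers}.

A \emph{network} over a prime field is a loopless multigraph in which each node carries a field-valued function of the bits on its incident edges, given as a table.
The value of the network is the sum, over all assignments of bits to the edges, of the product of these functions.

By the sparsification lemma~\cite{ipz}, a CNF formula of fixed width on $n$ variables can be written in time $O^*(2^{\epsilon n/2})$ as a disjunction of at most $2^{\epsilon n/2}$ formulas of the same width with $O(n)$ clauses each.
Represent each clause by a node and each variable by a path of nodes that test equality.
The number of satisfying assignments of such a formula is then the value of a network of bounded degree and size $O(n)$.
This number is non-zero exactly when it is non-zero modulo one of the first $n+1$ primes.

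Call $c>0$ \emph{feasible} if there is $\eta>0$ such that networks with at most $L$ nodes, at most $L$ edges and maximum degree at most $\eta L$ can be evaluated with $O^*(2^{cL})$ operations.
By exhaustive search, $1$ is feasible.
It suffices to show that if $c$ is feasible, with constant $\eta$, then so is $0.99c$.
We choose a large integer $a$ and then a small $\eta'>0$.
Consider a network with at most $L$ nodes and edges and maximum degree at most $\eta'L$, where $L$ is large.

\paragraph{Arranging the nodes in a grid.}
Let $\lambda:=\lceil2.02L/a^4\rceil$.
Group the nodes into $O(1/\eta')$ bundles, each of total degree at most $2\eta'L$.
Assign the bundles at random to the cells of an $a\times a$ grid.
The number of edges between two given cells has mean at most $2L/a^4$, and the total degree of a cell has mean at most $2L/a^2$.
Both have variance $O(\eta'L^2)$.
For small $\eta'$, Chebyshev's inequality shows that in some assignment all these numbers are at most $\lambda$ and $3L/a^2$, respectively.
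There are only constantly many assignments, so we can find one.
Contract each cell to a node by summing over its internal edges.
Add edges whose bits are forced to be zero until any two cells are joined by exactly $\lambda$ edges.

\paragraph{Splitting a rectangle.}
Two rows and two columns determine a rectangle.
Let $x,y,u,v\in\{0,1\}^\lambda$ be the words on its diagonals, as seen by the upper left, upper right, lower left and lower right cells.
The diagonals contribute the factor $[x=v][y=u]$, where brackets denote indicators.
For single bits, one checks directly that
\begin{equation*}
[x_i=v_i][y_i=u_i]=[x_i=u_i][y_i=v_i]-(x_i-y_i)(u_i-v_i).
\end{equation*}
Multiply these identities over $i$ and expand.
Let $T_1$ be the sum of the terms that use the second summand at least $\lambda/2$ times, and let $T_2$ be the sum of the other terms.

Extend the function $x_i-y_i$ to a basis of the four-dimensional space of functions of $(x_i,y_i)$.
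For any fixed $(u,v)$, the function $T_1$ lies in the span of those products of basis functions that use the other three basis functions at most $\lambda/2$ times.
Hence $T_1$, viewed as a matrix indexed by $(x,y)$ and $(u,v)$, has rank at most $2^\lambda3^{\lambda/2}\le2^{\lfloor1.8\lambda\rfloor}$.
The same argument with $[x_i=u_i]$ gives this bound for $T_2$, viewed as a matrix indexed by $(x,u)$ and $(y,v)$.

\paragraph{Contracting rows or columns.}
Substitute $T_1+T_2$ in each of the $\binom a2^2$ rectangles.
The value of the network becomes a sum of constantly many terms.
Fix one of them.
By symmetry, we may assume that at least half of the rectangles carry $T_1$.
Using Gaussian elimination, factor the function of each rectangle into a part for its upper row and a part for its lower row.
The two parts are joined by at most $1.8\lambda$ edges for $T_1$, and by at most $2\lambda$ edges for $T_2$.
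Then contract each row, together with its parts, to one node.

Each row involves $O(a^3\lambda)=O(L/a)$ bits.
So the new network has maximum degree $O(L/a)$, and its tables can be computed with $2^{O(L/a)}$ operations.
Counting the edges from rectangles and the vertical edges, it has at most
\begin{equation*}
1.9\lambda\binom a2^2+a\binom a2\lambda\le\left(0.9595+\frac{1.01}a\right)L+O(a^4)\le0.99L
\end{equation*}
edges.
If $a$ is large enough in terms of $c$ and $\eta$, the tables cost $O^*(2^{0.99cL})$ operations, and the assumed algorithm applies with $0.99L$ in place of $L$.
Hence $0.99c$ is feasible.\qed

\section{Further improvements}\label{apx:further}
The graph enters our algorithms only through Lemma~\ref{lem:reduce}.
Both running times therefore also hold for set cover with $n$ elements and polynomially many sets.
In that case $w(A)$ is the least number of sets covering the non-dummy elements of $A$, and $g$ is computed by trying all covers with at most $k^2$ sets.
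Theorem~\ref{thm:eth} is not needed.

We have not obtained a full quadratic speedup, that is, running time $2^{n/2+o(n)}$, and we have no evidence that our bases are optimal.
In both algorithms the limit is the cost of recognizing canonical packings, which keeps $\xi$ below $1/2$.
We also leave open whether the space in Theorem~\ref{thm:noqram} can be made polynomial, and whether the chromatic number can be computed in time $2^{o(n)}$.

\end{document}
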